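\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\begin{center}
{\Large\bf Residual Aberration and the Speed of Gravity}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
In general relativity, gravitational aberration cancels until order $v^5/c^5$, where it
survives as radiation damping. I show that no passive linear theory with a finite
propagation speed $c_g$ can carry the cancellation further, and I find the smallest
possible remainder. Neither Lorentz invariance nor any particular set of fields is assumed.
Newton's law alone forces a quadrupole damping of at least $\frac16(c/c_g)^5$ times
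Einstein's. If $c_g\le c$ and the gravitomagnetic force has its general relativistic
strength, Einstein's quadrupole formula is itself the minimum. The bounds are sharp, and
follow from sum rules that relate near-zone forces to the speeds and helicities of the
radiation.
\end{abstract}

A central force that simply arrives late exerts a torque on an orbit. Laplace
\cite{Laplace}, and more recently Van Flandern \cite{TvF}, took the absence of this torque
to mean that gravity is far faster than light. Carlip \cite{Carlip} answered by computing
the field of an accelerated source in general relativity, where velocity-dependent terms
offset the delay. He traced the cancellation to energy balance: if radiation is quadrupolar,
dimensional analysis puts the first secular effect at relative order $v^5/c^5$, as the
post-Newtonian equations of motion confirm \cite{Damour}. But this reasoning limits
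aberration only from above. It does not say that any aberration has to survive, or how much,
and it leaves the interpretation of orbital data tied to a choice of field equations.

The damping has since been computed in particular theories with $c_g\ne c$
\cite{Foster,BPV}, and the speed of tensor waves has been measured \cite{GW}. Closer to the
present approach, Hertzberg, Sandora and Litterer \cite{HS,HLS} dropped boost invariance and
constrained a massless spin 2 field by demanding that its instantaneous terms cancel.
Creminelli et al.\ \cite{CJS,CLSZ} have developed the consequences of causality and
positivity for response functions without Lorentz invariance, and I adopt their hypotheses.
Matsui \cite{Matsui} uses related conditions, together with Lorentz invariance, to bound the
static force. I know of no earlier lower bound on the damping that holds for an arbitrary
causal response.

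In this paper I derive the best such bound. Let $K$ be the low-frequency quadrupole damping
in units of Einstein's, and let $g$ be the strength of the gravitomagnetic force, with $g=1$
in general relativity. Then every passive linear theory with a Newtonian limit and a maximum
speed $c_g$ has $K\ge\frac16(c/c_g)^5$, and if it has a post-Newtonian limit,
\begin{equation*}
K\ \ge\ \Bigl(\frac{c}{c_g}\Bigr)^{5}
\max\Bigl\{\frac{1-10\tau}{6},\ \frac{1+5\tau}{6},\ \frac{5\tau-2}{3}\Bigr\},
\qquad \tau=g\,\frac{c_g^2}{c^2}.
\end{equation*}
Equality is attained for every $g$ and $c_g$, and general relativity sits at the corner
$\tau=1$. The theory may be dispersive or dissipative, and may have any number of modes. On
the way, Carlip's energy argument becomes a theorem for the same class of theories.

\section{Residual Aberration in Electromagnetism}

We start with electric dipoles, for which the algebra is shortest. The analysis is the same
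for mass quadrupoles, so I will carry along a label $\ell=1$ for the first case and $\ell=2$
for the second.

Conservation laws can be built in by writing the source as
\begin{equation}
\begin{aligned}
\ell=1:&\quad \rho=-\partial_iM^i, && J^i=\partial_tM^i,\\
\ell=2:&\quad \rho=\partial_i\partial_jM^{ij}, && J^i=-\partial_t\partial_jM^{ij},
\qquad S^{ij}=\partial_t^2M^{ij},
\end{aligned}
\label{source}
\end{equation}
where the stress $S^{ij}$ and the tensor $M^{ij}$ are symmetric and traceless. Thus $M$ has
$2\ell+1$ components. After integration by parts, the interaction Lagrangian is
$\int M\cdot F\,d^3x$, where $F$ is the electric field for $\ell=1$ and minus the tidal field
for $\ell=2$. Both are gauge invariant. I assume three things, in one fixed frame.
\begin{enumerate}
\item[(i)] \emph{Linearity.} $F=\chi_0*M$, a convolution in space and time with a real,
matrix-valued tempered distribution $\chi_0$.
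\item[(ii)] \emph{Finite speed.} $\chi_0$ is supported in the cone $|\bx|\le c_gt$.
\item[(iii)] \emph{Passivity.} The work $W=\int M\cdot\partial_tF\,dt\,d^3x$ done on the
field is nonnegative for every smooth $M$ of compact support.
\end{enumerate}
The last condition says that one cannot draw net energy from the undisturbed field. The
speed of light $c$ does not appear in these assumptions, and will serve only as a unit.

A small body has $M=q(t)\varphi(\bx-\bx_0)$, where $\varphi$ is a fixed smooth, spherically
symmetric function with unit integral, supported in a ball of diameter $a$. Its dipole moment
is $q$, or its quadrupole moment is $\int\rho\,x^ix^jd^3x=2q^{ij}$. Two such bodies interact
through the spatially smeared kernel $\chi=\varphi*\chi_0*\varphi$, which is smooth in $\bx$
and vanishes for $c_gt<r-a$, where $r=|\bx|$.

Reflecting $\bx$ in $\chi_0$, or transposing its matrix indices, changes $W$ in the same way
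as reflecting the source in space, or in spacetime. These operations therefore preserve
(i)--(iii). They also preserve $\tr\chi(t,0)$, which gives the energy loss of a body averaged
over orientations. From now on I average over them, so that $\chi$ is a symmetric matrix and
is even in $\bx$. In a theory invariant under parity and time reversal, this changes nothing.

With a dot denoting the time derivative, the kernel of the quadratic form $W$ is
$Z=\frac12[\dot\chi(t,\bx)+\dot\chi(-t,\bx)]$. The Bochner--Schwartz theorem \cite{GV} states
that a distribution of positive type is the Fourier transform of a positive tempered measure.
Hence
\begin{equation}
Z(t,\bx)=\int_{\omega\ge0}\cos\omega t\,\cos(\bk\cdot\bx)\,\mu(d\omega,d\bk),
\end{equation}
where $\mu$ is even in $\bk$ and takes values in the real positive semidefinite matrices.
Because of the smearing, $\mu([0,\Omega]\times\mathbb R^3)$ is finite and grows at most as a
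power of $\Omega$. Define
\begin{equation}
N=\frac{\pi\mu}{\omega^{2\ell+2}},\qquad
T(\Omega)=\tr N([0,\Omega]\times\mathbb R^3),\qquad
\kappa=\limsup_{\Omega\to0}\frac{T(\Omega)}{\Omega},
\end{equation}
with $\kappa=\infty$ if $\mu$ has weight at $\omega=0$. A single body loses the energy
$W=\pi^{-1}\int\omega^{2\ell+2}\,\hat q(\omega)^*\cdot N\,\hat q(\omega)$. Larmor's power
$2\ddot q^{\,2}/3c^3$ and Einstein's power $4G\dddot q^{\,2}/5c^5$ thus correspond to
\begin{equation}
\kappa_{\rm ref}=2/c^3\quad(\ell=1),\qquad \kappa_{\rm ref}=4G/c^5\quad(\ell=2).
\end{equation}
The damping coefficient is $K=\kappa/\kappa_{\rm ref}$. Any lower bound on $K$ is trivial if
$K=\infty$, so I assume that $K$ is finite. Then $T(\Omega)\le C\Omega$ for $\Omega\le1$,
where $C$ will stand for various constants.

We can first make the cancellation of aberration precise. Let
\begin{equation}
H(t,\bx)=\int\cos\omega t\,\cos(\bk\cdot\bx)\,N(d\omega,d\bk),
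\qquad\text{so that}\qquad \pi Z=(-\partial_t^2)^{\ell+1}H .
\end{equation}
By (ii), $Z$ vanishes for $c_g|t|<r-a$. There $H$ must be an even polynomial in $t$,
\begin{equation}
H(t,\bx)=\sum_{i=0}^{\ell}h_i(\bx)\,t^{2i}\qquad(c_g|t|<r-a).
\label{poly}
\end{equation}
Now $\chi(t,\bx)-\chi(-t,\bx)$ is odd in $t$ and has derivative $2Z$, so it equals
$\frac2\pi(-1)^{\ell+1}\partial_t^{2\ell+1}H$. For $r>a$ it vanishes near $t=0$, and $\chi$ is
its restriction to $t>0$. Let a tilde denote the Laplace transform over $t>0$, so that
$\tilde\chi(s,\bx)$ is the response to a source that grows as $e^{st}$. Integration by parts
gives
\begin{equation}
\tilde\chi=\sum_{j=0}^{\ell}A_j(\bx)\,s^{2j}-\frac2\pi(-1)^\ell s^{2\ell+1}\tilde H,
\qquad A_{\ell-i}=\frac2\pi(-1)^\ell(2i)!\,h_i .
\label{Aj}
\end{equation}

To estimate $\tilde H$, split $N$ at $\omega=1$. The low frequencies contribute at most
$\int_0^1s(s^2+\omega^2)^{-1}dT(\omega)$ in norm. After an integration by parts, this has
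upper limit at most $\pi\kappa/2$ as $s\to0$. The high-frequency part of $H$ can be written
as $\partial_t^{2n}H_n$, with $H_n$ bounded and even if $n\ge1$ is large enough. It is smooth
near $t=0$, by (\ref{poly}) and the smoothness of the low-frequency part, and so is $H_n$.
Its transform is therefore $s^{2n}\tilde H_n$ plus a polynomial that is odd in $s$, and is
$O(s)$. We have shown that \emph{if $K$ is finite, then at every separation $r>a$,}
\begin{equation}
\limsup_{s\to0^+}\ s^{-2\ell-1}\Bigl\|\tilde\chi(s,\bx)-\sum_{j=0}^{\ell}A_j(\bx)s^{2j}\Bigr\|
\le\kappa .
\label{cancel}
\end{equation}
Even powers of $s$ are the same for retarded and advanced interactions. Aberration resides in
the odd powers, and none can occur below order $2\ell+1$. This is the cancellation that
Ref.~\cite{Carlip} inferred from dimensional analysis.

The converse rests on the fact that the coefficients $A_j$ were computed from the emission
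spectrum $N$. To exploit this, we must say what they are at large distances. Put $i=\ell-j$.
I will say that the theory has the \emph{long-range term} $\cA_j$, an even matrix-valued
function on the unit sphere, if $r^{2i+1}A_j(r\bn)$ converges uniformly to $\bar A_j(\bn)$ as
$r\to\infty$, where
\begin{equation}
\bar A_j(\bx)=\int\frac{d^3k}{(2\pi)^3}\,e^{i\bk\cdot\bx}\,4\pi k^{2i-2}\cA_j(\hat\bk)
=\frac{(-1)^i}{2\pi}\int d^2e\,\cA_j(\be)\,\delta^{(2i)}(\be\cdot\bx).
\label{longrange}
\end{equation}
In this case $r^{2i+1}h_i(r\bn)$ has a limit $\bar h_i(\bn)$, given by (\ref{Aj}). I always
assume that the static term $\cA_0$ is that of a $1/r$ potential. The entries of $\bar A_0$
are then derivatives of $1/r$ of order $2\ell$, so those of $\bar h_\ell$ are spherical
harmonics of degree $2\ell$.

Next we sort the low-frequency emission by its slowness vector $\bxi=\bk/\omega$. For a set
$E\subset\mathbb R^3$, let
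\begin{equation}
m_\Lambda(E)=\frac1{\ln\Lambda}\int_{1/\Lambda<\omega\le1,\ \bk/\omega\in E}
\frac{N(d\omega,d\bk)}{\omega}.
\end{equation}
Integration by parts gives $\limsup_{\Lambda\to\infty}\tr m_\Lambda(\mathbb R^3)\le\kappa$.
Along some sequence $\Lambda\to\infty$, these measures therefore converge, when integrated
against continuous functions that vanish at infinity, to an even positive measure $m$ with
$\tr m(\mathbb R^3)\le\kappa$. Everything below holds for any such limit. If the theory has
finitely many nondispersive modes, $m$ simply lists the power in each.

Let $f(t,\bx)$ be smooth, even in $t$, and of compact support. Set
$\hat f=\int f\cos\omega t\cos(\bk\cdot\bx)\,dt\,d^3x$ and
\begin{equation}
I(\lambda)=\lambda\int H(\lambda t,\lambda\bx)f(t,\bx)\,dt\,d^3x
=\lambda\int\hat f(\lambda\omega,\lambda\bk)\,N(d\omega,d\bk).
\end{equation}
Then
\begin{equation}
\int_1^\Lambda I(\lambda)\frac{d\lambda}{\lambda}
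=\int\frac{N(d\omega,d\bk)}{\omega}\int_\omega^{\Lambda\omega}\hat f(y,y\bxi)\,dy .
\label{logavg}
\end{equation}
Since $\hat f$ decreases rapidly, the range $\omega>1$ contributes $O(1)$ as
$\Lambda\to\infty$. The range $\omega\le1/\Lambda$ contributes at most
$C\Lambda T(1/\Lambda)=O(1)$. In the remaining range we may extend the inner integral to
$(0,\infty)$, with an error of at most
$C\int_{1/\Lambda}^1(1+\Lambda^{-1}\omega^{-2})\,dT=O(1)$. The extended integral is
\begin{equation}
\int_0^\infty\hat f(y,y\bxi)\,dy=\pi\int f(\bxi\cdot\bx,\bx)\,d^3x ,
\label{backproj}
\end{equation}
and its first form shows that it is continuous and vanishes as $|\bxi|\to\infty$. Along our
sequence, (\ref{logavg}) divided by $\ln\Lambda$ thus tends to the integral of
(\ref{backproj}) against $m$.

Now choose $f=r^{-3}w(r)\Psi(\bn,t/r)$, where $\bx=r\bn$. Here $w$ is smooth and compactly
supported in $r>0$, with $\int w\,dr/r=1$, and $\Psi(\bn,p)$ is smooth, even in $p$, and
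compactly supported in $|p|<1/c_g$. For large $\lambda$, eqn.~(\ref{poly}) applies on the
whole support of $f$, and
\begin{equation}
I(\lambda)=\sum_{i=0}^\ell\int\frac{dr}{r}\,w(r)\int d^2n\,
(\lambda r)^{2i+1}h_i(\lambda r\bn)\,\Psi_i(\bn),\qquad
\Psi_i=\int p^{2i}\Psi\,dp .
\end{equation}
Suppose that for each $i\le\ell$, either $\bar h_i$ exists or $\Psi_i=0$. Then $I(\lambda)$
converges, its logarithmic average has the same limit, and
\begin{equation}
\pi\int m(d\bxi)\int d^2n\,\Psi(\bn,\bn\cdot\bxi)
=\sum_{i=0}^\ell\int d^2n\,\Psi_i(\bn)\,\bar h_i(\bn).
\label{master}
\end{equation}
We will use this identity twice.

The first use concerns the ball $|\bxi|<1/c_g$. Causality does not by itself empty this ball,
since phase speeds may exceed the signal speed. Let $\zeta$ be smooth and even, with compact
support in the ball and $\int\zeta\,d^3y=0$, and take
$\Psi=\partial_p^2\int\zeta(\by)\,\delta(p-\bn\cdot\by)\,d^3y$. Since
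$\int d^2n\,\delta(\bn\cdot\by)=2\pi/|\by|$, we have Radon's inversion formula
\begin{equation}
\int d^2n\,\Psi(\bn,\bn\cdot\bxi)=2\pi\nabla_\xi^2\int\frac{\zeta(\by)\,d^3y}{|\bxi-\by|}
=-8\pi^2\zeta(\bxi).
\end{equation}
On the other side of (\ref{master}), $\Psi_0=\Psi_1=0$. For $\ell=2$ there remains
$\Psi_2=12\int\zeta(\by)(\bn\cdot\by)^2d^3y$, which is quadratic in $\bn$ and hence orthogonal
to $\bar h_2$. So $\int\zeta\,dm=0$ for all such $\zeta$. As $m$ is even, it has a constant
density inside the ball.

For the second use, let $1\le i\le\ell$, and let $Y$ be a spherical harmonic of even degree
$L$, with $2i\le L\le2\ell$. Take $\Psi=Y(\bn)\psi(p)$, where the even function $\psi$ is
chosen so that $\int p^{2i'}\psi\,dp=\delta_{ii'}$ for $0\le i'\le\ell$. The constant density
in the ball drops out of (\ref{master}), because $Y$ has zero mean. For $|\bxi|\ge1/c_g$ we
apply the Funk--Hecke formula
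$\int d^2n\,Y(\bn)f_0(\bn\cdot\be)=2\pi Y(\be)\int_{-1}^1f_0P_L$, where $P_L$ is a Legendre
polynomial, to obtain
\begin{equation}
\int d^2n\,Y(\bn)\psi(\bn\cdot\bxi)
=\frac{2\pi Y(\hat\bxi)}{|\bxi|}\int\psi(p)P_L\Bigl(\frac p{|\bxi|}\Bigr)dp
=2\pi\,\frac{P_L^{(2i)}(0)}{(2i)!}\,\frac{Y(\hat\bxi)}{|\bxi|^{2i+1}} .
\end{equation}
The same formula, applied to (\ref{longrange}) and combined with (\ref{Aj}), gives
\begin{equation}
\int d^2n\,Y\bar h_i=2\pi^2(-1)^j\,\frac{P_L^{(2i)}(0)}{(2i)!}\,\langle Y\cA_j\rangle ,
\end{equation}
where $j=\ell-i$ and the brackets denote an average over the sphere. The common factor
$P_L^{(2i)}(0)$ is nonzero. We conclude that \emph{each long-range term $\cA_j$ with $j<\ell$
obeys the sum rules}
\begin{equation}
\int_{|\bxi|\ge1/c_g}\frac{Y(\hat\bxi)}{|\bxi|^{2(\ell-j)+1}}\,m(d\bxi)
=(-1)^j\langle Y\cA_j\rangle,\qquad 2(\ell-j)\le L\le2\ell,\quad L\ \text{even}.
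\label{sumrule}
\end{equation}
By linearity, $Y$ may be a matrix whose entries are harmonics of degree $L$, and we may take
the trace.

Let $\Pi_h(\be)$ project onto helicity $\pm h$ about the axis $\be$. Its rank is one for
$h=0$ and two otherwise. Define positive measures $K_h(du)$ on $0<u\le u_g=c_g/c$ by sorting
$\tr[\Pi_h(\hat\bxi)\,m(d\bxi)]/\kappa_{\rm ref}$ according to $u=1/(c|\bxi|)$. Thus $K_h$ is
the power emitted with helicity $\pm h$ and phase speed $uc$, in units of the standard power,
and
\begin{equation}
\sum_h\int K_h(du)\le K .
\label{total}
\end{equation}

For electromagnetism, Coulomb's law reads $\cA_0=-\Pi_0$. The matrix
$Y=2\Pi_0-\Pi_1=3\be\be^T-1$ has degree two, and (\ref{sumrule}) becomes
\begin{equation}
\int u^3(K_1-2K_0)=1,\qquad\text{so}\qquad K\ge(c/c_g)^3 .
\end{equation}
\emph{For $c_g=c$, Larmor's formula gives the least damping compatible with Coulomb's law.}
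The sign of the force matters here. If like charges attracted, the right-hand side of the sum
rule would be $-1$, and the minimum would be half as large.

\section{Residual Aberration in Gravity}

For gravity, both the static force and its first velocity-dependent correction give sum
rules. To linear order in each of two separated sources of the form (\ref{source}), the
post-Newtonian interaction Lagrangian is
\begin{equation}
G\int d^3x\,d^3x'\left[\frac{\rho\rho'}{r}-\frac{4g}{c^2}\frac{\mathbf J\cdot\mathbf J'}{r}
-\frac{b}{2c^2}\,r\,\partial_t\rho\,\partial_t\rho'\right],\qquad r=|\bx-\bx'| .
\label{PN}
\end{equation}
Terms that contain the trace of the stress vanish for our sources. General relativity has
$g=b=1$. In terms of the usual parametrized post-Newtonian coefficients \cite{Will},
\begin{equation}
g=\frac{1+\gamma}{2}+\frac{\alpha_1}{8},\qquad b=1+\alpha_2 .
\end{equation}
The Fourier transforms of $1/r$ and $-r/2$ are $4\pi/k^2$ and $4\pi/k^4$, and each pair of
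time derivatives gives a factor $-s^2$. The long-range terms are therefore
\begin{equation}
q\cdot\cA_0q=G(\be\cdot q\be)^2,\qquad
q\cdot\cA_1q=\frac{G}{c^2}\left[4g|q\be|^2-b(\be\cdot q\be)^2\right].
\label{A01}
\end{equation}
By a \emph{Newtonian limit} I mean that the theory has this $\cA_0$, and by a
\emph{post-Newtonian limit} that it also has this $\cA_1$, for some $g$ and $b$.

The helicity projectors are given by $q\cdot\Pi_0q=\frac32(\be\cdot q\be)^2$,
$q\cdot\Pi_1q=2|q\be|^2-2(\be\cdot q\be)^2$, and $\Pi_2=1-\Pi_0-\Pi_1$. Hence
\begin{equation}
\cA_0=\frac{2G}{3}\Pi_0,\qquad
\cA_1=\frac{G}{c^2}\Bigl[\frac23(4g-b)\Pi_0+2g\Pi_1\Bigr].
\end{equation}
The two harmonics that we need are
\begin{equation}
\begin{aligned}
Y_2&=2\Pi_0+\Pi_1-2\Pi_2, & q\cdot Y_2q&=6|q\be|^2-2|q|^2,\\
Y_4&=6\Pi_0-4\Pi_1+\Pi_2, &\quad
q\cdot Y_4q&=\tfrac{35}{2}(\be\cdot q\be)^2-10|q\be|^2+|q|^2 .
\end{aligned}
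\end{equation}
When powers of $|\be|^2$ are inserted to make them homogeneous, the polynomials on the right
have vanishing Laplacian, so their degrees are two and four. The relevant traces are
\begin{equation}
\tr Y_4\cA_0=4G,\qquad \tr Y_4\cA_1=-\frac{4G}{c^2}\,b,\qquad
\tr Y_2\cA_1=\frac{4G}{c^2}\,\frac{7g-b}{3}.
\end{equation}
Inserting these in (\ref{sumrule}), we obtain
\begin{align}
\int u^5(K_2-4K_1+6K_0)&=1, \label{S1}\\
\int u^3(K_2-4K_1+6K_0)&=b, \label{S2}
\end{align}
and $\int u^3(2K_0+K_1-2K_2)=(b-7g)/3$. Subtracting three times the last relation from
(\ref{S2}) leaves
\begin{equation}
\int u^3(K_2-K_1)=g. \label{S3}
\end{equation}

Equation (\ref{S1}) needs only the Newtonian limit. Together with (\ref{total}), it gives
$1\le6u_g^5K$. In other words, \emph{every theory that obeys {\rm(i)--(iii)} and has a
Newtonian limit satisfies}
\begin{equation}
K\ge\frac16\Bigl(\frac c{c_g}\Bigr)^5 .
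\label{bound1}
\end{equation}
To see what this means for an orbit, consider a circular binary with relative speed $v$ and
symmetric mass ratio $\nu$, losing energy as a small quadrupole. Suppose the damping
coefficient has a limit at low frequency. A power $P$ corresponds to a force that misses the
line of centers by an angle $\vartheta=P/F_Nv$, where $F_N$ is the Newtonian force. To leading
order,
\begin{equation}
\vartheta=\frac{32}{5}K\nu\Bigl(\frac vc\Bigr)^5\ \ge\ \frac{16}{15}\,\nu\Bigl(\frac v{c_g}\Bigr)^5 .
\end{equation}
Laplace's estimate $\vartheta\sim v/c_g$ was too large by four powers of $v/c_g$. But he was
right that a finite speed cannot be completely hidden.

The gravitomagnetic force strengthens the bound. Put $z=u/u_g$, so that $0<z\le1$, and let
$\tau=gu_g^2$. Adding $\alpha/u_g^5$ times (\ref{S1}) to $\beta/u_g^3$ times (\ref{S3}) gives
an integral against the $K_h$ whose value is $(\alpha+\beta\tau)/u_g^5$. Three choices of
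$(\alpha,\beta)$ lead to the following integrands:
\begin{equation}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
(\alpha,\beta) & K_2 & K_1 & K_0\\ \hline
(\frac16,-\frac53) & \frac16(z^5-10z^3) & \frac13(5z^3-2z^5) & z^5\\
(\frac16,\frac56) & \frac16(z^5+5z^3) & -\frac16(4z^5+5z^3) & z^5\\
(-\frac23,\frac53) & \frac13(5z^3-2z^5) & \frac13(8z^5-5z^3) & -4z^5
\end{array}
\label{table}
\end{equation}
Every entry is at most one, since $5z^3-2z^5$ increases on $[0,1]$ and
$8z^5-5z^3\le3z^5$. By (\ref{total}), \emph{every theory that obeys {\rm(i)--(iii)} and has a
post-Newtonian limit satisfies}
\begin{equation}
K\ \ge\ \Bigl(\frac{c}{c_g}\Bigr)^{5}
\max\Bigl\{\frac{1-10\tau}{6},\ \frac{1+5\tau}{6},\ \frac{5\tau-2}{3}\Bigr\}.
\label{bound2}
\end{equation}

Can these bounds be improved? To see that they cannot, consider three elementary theories: a
scalar field coupled to $\rho$, a Maxwell field coupled to $(\rho,\mathbf J)$, and linearized
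general relativity. Give them couplings $G_h\ge0$ and speeds $u_hc$, with $h=0,1,2$. With
$\sigma=s^2/(u_hc)^2$, their kernels in wave number space are
$q\cdot\tilde\chi_0q=4\pi G_h\,\mathcal P_h/(k^2+\sigma)$, where
\begin{equation}
\begin{aligned}
\mathcal P_0&=(\bk\cdot q\bk)^2,\qquad\quad
\mathcal P_1=-(\bk\cdot q\bk)^2-\sigma|q\bk|^2,\\
\mathcal P_2&=(\bk\cdot q\bk)^2+4\sigma|q\bk|^2+2\sigma^2|q|^2 .
\end{aligned}
\label{models}
\end{equation}
Each kernel is a differential operator acting on a retarded Green function, so (i) and (ii)
hold with $c_g=u_hc$. At the pole $\sigma=-k^2$, the numerators reduce to $k^4$ times
$\frac23\Pi_0$, $\frac12\Pi_1$, and $2\Pi_2$. These are positive, which proves (iii).
Integrating over the pole, one finds that $K_h$ is concentrated at $u_h$, with weight
$G_h/(Gu_h^5)$ times $\frac16$, $\frac14$, and $1$, respectively.

Sums of such kernels again obey (i)--(iii). Expanding (\ref{models}) to first order in
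$\sigma$ shows that a sum has the post-Newtonian limit (\ref{A01}), with
\begin{equation}
G=G_0-G_1+G_2,\qquad
bG=\frac{G_0}{u_0^2}-\frac{G_1}{u_1^2}+\frac{G_2}{u_2^2},\qquad
gG=\frac{G_2}{u_2^2}-\frac{G_1}{4u_1^2},
\end{equation}
and similarly if there are more terms. These are exactly the sum rules
(\ref{S1})--(\ref{S3}). Every finitely supported solution $K_h\ge0$ of the sum rules is thus
realized by a linear field theory. In particular, take all speeds equal to $c_g$, and choose
\begin{equation}
\frac{(G_0,G_1,G_2)}{G}=
\begin{cases}
(1-4\tau,\,-4\tau,\,0), & \tau\le0,\\
(1-\tau,\,0,\,\tau), & 0\le\tau\le1,\\
\bigl(0,\,\frac43(\tau-1),\,\frac13(4\tau-1)\bigr), & \tau\ge1 .
\end{cases}
\end{equation}
This gives equality in (\ref{bound2}) for every $\tau$, and in (\ref{bound1}) at $\tau=0$.
For $c_g=c$ and $\alpha_1=0$, the middle branch is $K=(7+5\gamma)/12$, the known weak-field
coefficient in Brans--Dicke theory \cite{WZ}.

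A less obvious check comes from Einstein-aether theory, whose modes have three different
speeds. Let $D=2c_1-c_+c_-$, in the standard notation for its couplings, with
$c_\pm=c_1\pm c_3$. The wave forms and fluxes of Ref.~\cite{Foster} give
\begin{equation}
\int u^3K_2=\frac{1-c_{14}/2}{1-c_+},\qquad
\int u^3K_1=\frac{(1-c_{14}/2)\,c_+^2}{(1-c_+)D}.
\end{equation}
Since $D-c_+^2=2c_1(1-c_+)$, the difference is $c_1(2-c_{14})/D$. This is precisely the value
of $1+\alpha_1/8$ found from the post-Newtonian metric \cite{FJ}. The theory has $\gamma=1$,
so (\ref{S3}) is satisfied.

\section{Does Aberration Single Out General Relativity?}

The last two lines of (\ref{bound2}) meet at $\tau=1$, and the theory at that corner is
linearized general relativity. This suggests that Einstein's damping is extremal in a rather
strong sense.

Suppose first that gravity is no faster than light. Then $u\le1$, and (\ref{total}) and
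(\ref{S3}) give
\begin{equation}
K-g\ \ge\ \int K_0+\int(1+u^3)K_1+\int(1-u^3)K_2 .
\label{excess}
\end{equation}
Every term on the right is nonnegative. Hence \emph{if $c_g\le c$ and $g=1$, then $K\ge1$, and
equality requires $K_0=K_1=0$ and $K_2$ concentrated at the speed of light.} Given the
gravitomagnetic force of general relativity, no such theory has less aberration. Moreover, the
excess $K-g$ bounds the total power in scalar and vector quadrupole waves.

What if gravity can outrun light? For $g=1$ and $c_g>c$, the bound (\ref{bound2}) drops below
one. But we have not yet used (\ref{S2}). Let
\begin{equation}
d=\tfrac52\,6^{-2/5}\approx1.221,
\end{equation}
and add (\ref{S1}), (\ref{S2}), and (\ref{S3}) with the weights $-\frac32$, $d$, and
$\frac52-d$. The result is
\begin{equation}
\sum_h\int f_hK_h=1+(\tfrac52-d)(g-1)+d\,(b-1)\equiv\Sigma,
\label{Sigma}
\end{equation}
where
\begin{equation}
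f_2=\tfrac12(5u^3-3u^5),\qquad f_1=6u^5-(\tfrac52+3d)u^3,\qquad f_0=6du^3-9u^5 .
\end{equation}
For all $u>0$, we have
\begin{equation}
1-f_2=\tfrac12(u-1)^2(3u^3+6u^2+4u+2)\ge(u-1)^2 .
\end{equation}
The function $f_0$ has its maximum at $u=6^{-1/5}$, where it equals one. Finally, $f_1<1$
exactly when $u<u_*$, where $u_*\approx1.077$ is the positive root of $f_1=1$. So if $K_1$ has
no weight at $u\ge u_*$,
\begin{equation}
K-\Sigma\ \ge\ \int(u-1)^2K_2+\int(1-f_1)K_1\ \ge\ 0 .
\label{rigid}
\end{equation}
If $K=g=b=1$, this forces $K_1=0$ and places $K_2$ at $u=1$. The difference of (\ref{S2}) and
(\ref{S3}) then gives $K_0=0$. We conclude that \emph{for any finite $c_g$, a theory with
$g=b=1$ and no helicity-one emission at speeds $u_*c$ or greater has $K\ge1$, and equality
again requires pure helicity-two emission at the speed of light.} No limit on the speed of the
tensor or scalar waves is needed.

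The threshold $u_*$ cannot be raised. Put a small weight $\epsilon$ in $K_1$ at any
$u_1>u_*$, and the weight $\epsilon u_1^3/2u_0^3$ in $K_0$ at $u_0=6^{-1/5}$. The sum rules
with $g=b=1$ are then solved by a single tensor mode, whose weight $k_2$ and speed $u_2$ obey
\begin{equation}
k_2u_2^3=1+\epsilon u_1^3,\qquad k_2u_2^5=1+4\epsilon u_1^5-3\epsilon u_1^3u_0^2 .
\end{equation}
A sum of the models (\ref{models}) realizes this solution. Since $u_2=1+O(\epsilon)$,
eqn.~(\ref{Sigma}) gives $K=1+\epsilon\,[1-f_1(u_1)]+O(\epsilon^2)$, which is less than one
for small $\epsilon$. The exception also occurs in a known theory. Foster \cite{Foster} found
a family of Einstein-aether models with $K=g=b=1$, and by the result above, those with finite
speeds and positive energies must have vector waves at least $7.7\%$ faster than light.

These results have definite limits. They concern linear response, and say nothing about
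strong fields. They concern the limit of low frequencies and large distances, and no such
bound can hold at every frequency: a dipole does not radiate in the stop band of a lossless
dielectric. And while the lower bounds hold whether or not $K$ is finite, the cancellation
(\ref{cancel}) needs that hypothesis, which does not follow from conservation of the source.
For example, adding a friction term $\Gamma s$, with $\Gamma>0$, to the denominator of the
scalar model in (\ref{models}) preserves (i)--(iii) and Newton's law, but produces aberration
at first order in $s$.

With this in mind, we can ask what orbital data say about the speed of gravity when no field
equations are specified. The double pulsar agrees with Einstein's damping to
$1.3\times10^{-4}$ \cite{Kramer}. The limits on $\gamma$, $\alpha_1$, and $\alpha_2$ collected
in Ref.~\cite{Will} give roughly $|g-1|<5\times10^{-5}$ and $|b-1|<10^{-6}$. To use these
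numbers, one must assume that the measured coefficients are the asymptotic ones, and that the
pulsar system, with the masses inferred in general relativity, radiates as a small conserved
source at rest in our chosen frame. I have not proved this for strongly self-gravitating
bodies. If it is granted, Newton's law alone gives $c_g>0.69\,c$, and (\ref{bound2}) gives
\begin{equation}
c_g>(1-6\times10^{-5})\,c .
\end{equation}
If $c_g\le c$, then by (\ref{excess}), scalar and vector waves carry less than
$2\times10^{-4}$ of the quadrupole power. If instead we assume only that vector waves are
slower than $u_*c$, eqn.~(\ref{rigid}) gives $\int(u-1)^2K_2<2\times10^{-4}$, which limits the
tensor speed from both sides.

As measurements of the tensor speed, these figures are far weaker than the direct one,
$|c_T/c-1|\lesssim3\times10^{-15}$ \cite{GW}. Their interest is that they use no wave
detection and no model of the field. Reference \cite{Carlip} obtained $c_g=c$ to about one
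percent from orbital decay, but only within Einstein's equations. For a lower bound on $c_g$,
finite speed and passivity can take the place of those equations.

\end{document}
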